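\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mac}{$MAC$}
\newcommand{\mpac}{$M'AC$}
\newcommand{\ep}{\varepsilon}
\newcommand{\bcase}[1]{\medskip\noindent\textit{Case #1}}

\begin{document}

\title[Minimal almost convexity of $BS(1,2)$]
{A Short Proof of Minimal Almost Convexity for $BS(1,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65}
\keywords{Minimally almost convex, Baumslag-Solitar group, shortcut}

\begin{abstract}
We give a short, self-contained proof of the theorem of Elder and Hermiller
that the Baumslag-Solitar group $BS(1,2)$, with its standard generators,
satisfies the condition \mpac\ and is therefore minimally almost convex.
The proof examines the highest and lowest points of a loop formed by two
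geodesics. It applies to every radius $r\ge 6$, where the original
statement has $r>200$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be the Cayley graph of a group with respect to a finite
generating set, with path metric $d$. Write $S(r)$ for the set of vertices
at distance $r$ from the identity and $B(r)$ for the closed metric ball of
radius $r$. Thus an edge lies in $B(r)$ exactly when one of its endpoints
lies in $B(r-1)$. Almost convexity conditions ask that, for all large $r$,
any $x,y\in S(r)$ with $d(x,y)\le2$ be joined within $B(r)$ by a path of
length at most $f(r)$. Cannon's condition $AC$ \cite{Cannon} takes $f$
constant, and Po\'enaru's condition $P(2)$ \cite{Poenaru} takes $f$
sublinear. Since the route through the identity has length $2r$, the two
weakest nontrivial choices are $f(r)=2r-1$ and $f(r)=2r-2$. These were
introduced by Kapovich \cite{Kapovich}, and are known as \emph{minimal
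almost convexity} (\mac) and \mpac, respectively.

Miller and Shapiro \cite{MS} showed that
$BS(1,2)=\langle a,t\mid tat^{-1}=a^2\rangle$ has no $AC$ generating set.
The main theorem of Elder and Hermiller \cite[Theorem 3.5]{EH} is that this
group nevertheless satisfies \mpac\ for the generators $a$ and $t$. They
also showed that $P(2)$ fails for these generators, so the theorem
separates the two conditions. Their proof of the theorem refines Groves'
description of geodesics \cite{Groves} to four classes of normal forms. It
then treats the ten possible pairs of classes, several of them with nested
subcases.

The proof given here works instead with the loop formed by geodesics to $x$
and $y$ and a short path between their ends. In Section 2 we recall
coordinates on $BS(1,2)$ and prove a lemma on rearranging words. This lemma
is a weak form of \cite[Proposition 2.3]{EH}, and the count of letters
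behind it also appears in \cite{TW}. In Section 3 we observe that a
shortcut saving two steps between opposite points of the loop always yields
the required path inside the ball. We then look for such shortcuts at the
top of the loop, using subset sums of powers of two, and at the bottom,
using parity. The result, Theorem \ref{thm:main}, follows from these two
arguments and one explicit path of length six. No classification of
geodesics is needed.

The closest earlier use of opposite points is due to Hoda
\cite[Section 7]{Hoda}, who used heights and nongeodesic subwords to bound
the lengths of isometrically embedded cycles in this Cayley graph. That
theorem guarantees a saving of one step, while we need two, and we do not
use it. Deleting letters with trivial product from half of a loop is a
device used for $F_2\times F_2$ by Hoda and Riley \cite{HR}. A special case
of our cancellation at the top of the loop can be seen in
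\cite[Case 8.1]{EH}. The use of a common first letter and the path of length
six are taken from Cases 4 and 10.2.3 of that paper.

\section{Background on paths in $BS(1,2)$}

From now on $\Gamma$ is the Cayley graph of $G=BS(1,2)$ with respect to
$\{a^{\pm1},t^{\pm1}\}$. A word $w$ has length $l(w)$, and unless stated
otherwise it is regarded as a path starting at $1$. The vertex reached
after $i$ letters is denoted $w(i)$.

We use the standard identification of $G$ with $\Z[\frac12]\rtimes\Z$, in
which
\[
(\alpha,h)(\beta,k)=(\alpha+2^h\beta,\;h+k),\qquad a=(1,0),\qquad t=(0,1).
\]
The \emph{height} of $(\alpha,h)$ is $h$. A step labeled $t^{\pm1}$ changes
the height by $\pm1$ and fixes the first coordinate. A step labeled
$a^{\pm1}$ at height $j$ fixes the height and adds $\pm2^j$ to the first
coordinate; we call $\pm2^j$ its \emph{weight}. So the end of a path is
determined by its start, its final height and its total weight. In
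particular, every loop has total weight zero.

In each of the relations
\begin{equation}\label{eq:short}
\begin{aligned}
a^{\pm2}t&=ta^{\pm1}, &\qquad t^{-1}a^{\pm2}&=a^{\pm1}t^{-1},\\
ta^{\pm1}t^{-1}&=a^{\pm2}, &\qquad a^{\pm6}&=ta^{\pm3}t^{-1},
\end{aligned}
\end{equation}
the left side is longer than the right, and so cannot occur in a geodesic.

\begin{lem}[Rearrangement]\label{lem:rearrange}
Let $w$ be a word representing $(\alpha,h)$, with lowest height $-D$ and
highest height $M$. Suppose that $k\in\{h,-h\}$ and $-D\le k\le M$. Then
$(\alpha,k)$ is represented by a word of length at most $l(w)$, with the
same lowest and highest heights, of the form
\begin{enumerate}
\item $t^{-D}Pt^{-(M-k)}$ if $k\ge0$, where $P$ climbs from height $-D$ to
height $M$ without using $t^{-1}$;
\item $t^{M}Nt^{D+k}$ if $k\le0$, where $N$ descends from height $M$ to
height $-D$ without using $t$.
\end{enumerate}
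\end{lem}

\begin{proof}
According as $w$ visits height $-D$ or height $M$ first, it has at least
$2(M+D)-h$ or $2(M+D)+h$ letters $t^{\pm1}$. The stated form has exactly
$2(M+D)-|h|$ such letters. Its middle section passes through every height
visited by $w$, so we may place each letter $a^{\pm1}$ of $w$ in that
section at its original height. The total weight is then $\alpha$.
\end{proof}

\section{The group $BS(1,2)$ is \mpac}

Fix $r\ge6$. Throughout this section we suppose, for a contradiction, that
\begin{equation}\label{eq:bad}
\begin{gathered}
x,y\in S(r),\quad d(x,y)\le2,\quad\text{and no path in $B(r)$}\\
\text{of length at most $2r-2$ joins $x$ to $y$.}
\end{gathered}
\end{equation}
Clearly $x\ne y$. Let $h$ and $k$ be the heights of $x$ and $y$; by symmetry
we may take $h\le k$. If $d(x,y)=2$, let $z$ be the middle vertex of a
geodesic from $x$ to $y$, and if $d(x,y)=1$, let $z=x$. The height of $z$
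lies between $h$ and $k$ and is within $1$ of each.

For any geodesic words $w$ and $u$ representing $x$ and $y$, let $L$ be the
loop that follows $w$ from $1$ to $x$, steps to $z$, steps to $y$, and
returns to $1$ along $u^{-1}$. If $z=x$, then the step from $x$ to $z$ is a
pause. It has weight zero, but we still count it as a step. Thus $L$ always
has $2r+2$ steps. Vertices of $L$ are understood as positions along $L$.

A \emph{half} of $L$ is an arc of $r+1$ steps, and its endpoints are called
\emph{opposite}. So $1$ is opposite to $z$, and $w(i)$ is opposite to
$u(r+1-i)$ for $1\le i\le r$. The following three lemmas hold for every
choice of $w$ and $u$.

\begin{lem}[No shortcuts]\label{lem:shortcut}
Assume \eqref{eq:bad}.
\begin{enumerate}
\item The words $w$ and $u$ have different first letters.
\item If an arc of $L$ has $n\le r+1$ steps, then its endpoints are not
joined by a path of at most $n-2$ steps.
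\end{enumerate}
\end{lem}

\begin{proof}
If $w(1)=u(1)$, then going back along $w$ to this vertex and out along $u$
gives a path of length $2r-2$ in $B(r)$. This proves (1).

If (2) fails, then by extending the arc to a half we find opposite vertices
at distance at most $r-1$. If these are $1$ and $z$, then the path $x,z,y$
lies in $B(r)$, contrary to \eqref{eq:bad}. Otherwise they are $w(i)$ and
$u(j)$ with $i+j=r+1$. Every point $p$ of a geodesic between them satisfies
\[
2\,d(1,p)\le i+d(w(i),p)+j+d(u(j),p)\le(r+1)+(r-1),
\]
so this geodesic lies in $B(r)$. Going from $x$ back to $w(i)$, across to
$u(j)$, and on to $y$ takes at most $(r-i)+(r-1)+(r-j)=2r-2$ steps, again
contrary to \eqref{eq:bad}.
\end{proof}

\begin{lem}[Top of the loop]\label{lem:top}
Assume \eqref{eq:bad}. If $h\le0$ and $k\le1$, then $w$ has no vertex of
positive height.
\end{lem}

\begin{proof}
Suppose that it has one, and let $M\ge1$ be the greatest height on $L$.
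Either $w$ reaches height $M$, or else $M\ge2$ and $u$ reaches it. In both
cases we have a geodesic that reaches height $M$ but starts and ends below
it. This geodesic contains a subword $ta^jt^{-1}$ with $a^j$ at height $M$,
and $|j|\ge2$ by \eqref{eq:short}. Hence $L$ has two consecutive steps of
equal weight $\pm2^M$. We take the sign to be positive; for the other sign,
negate all weights in what follows.

Cut $L$ into two halves at the vertex between these steps and at the
opposite vertex. Each half contains a step of weight $2^M$. Since $L$ has
total weight zero, its negative weights sum to at most $-2^{M+1}$. So in
one of the halves the negative weights sum to at most $-2^M$.

The absolute values of the negative weights in this half are powers of two,
none exceeding $2^M$. Add them from largest to smallest until the sum is at
least $2^M$. The sum is then exactly $2^M$, because both $2^M$ and the
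preceding partial sum are integer multiples of the last term added. Delete
the corresponding steps from the half, together with one step of weight
$2^M$. This removes at least two steps and changes neither the total weight
nor the final height, contradicting Lemma \ref{lem:shortcut}(2).
\end{proof}

\begin{lem}[Bottom of the loop]\label{lem:bottom}
Assume \eqref{eq:bad}. If $p$ is a lowest vertex of $L$, then so is the
vertex opposite to $p$.
\end{lem}

\begin{proof}
Let $m$ be the height of $p$, and suppose that the opposite vertex is
higher. Then each of the two halves, read starting from $p$, crosses between
heights $m$ and $m+1$ an odd number of times. If a half crosses at least
three times, its first three crossings give an arc $tUt^{-1}Vt$ in which $U$
starts and ends at height $m+1$ and $V$ stays at height $m$. The path $VtU$
has the same total weight and final height and is two steps shorter, which
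Lemma \ref{lem:shortcut}(2) forbids.

So each half crosses once, and all vertices of $L$ at height $m$ lie on a
single arc $t^{-1}Ct$, where $C$ has no letter $t^{\pm1}$. The weights
outside $C$ are integer multiples of $2^{m+1}$, and hence so is the total
weight of $C$. Thus $C$ represents $a^{2j}$ for some integer $j$, and
replacing $t^{-1}Ct$ by $a^j$ saves at least two steps.

It remains to check that this arc has at most $r+1$ steps. Since $r\ge6$,
each of the geodesics $w$ and $u^{-1}$ contains a letter $t^{\pm1}$, by
\eqref{eq:short}. The part of $C$ in either geodesic, if nonempty, is
therefore a single power of $a$ that is preceded in that geodesic by
$t^{-1}$ or followed in it by $t$. By \eqref{eq:short} this part has at most
one letter. Allowing for the two steps through $z$, we see that $C$ has at
most four steps. So $t^{-1}Ct$ has at most $6\le r+1$ steps, and
Lemma \ref{lem:shortcut}(2) gives a contradiction.
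\end{proof}

We now combine these lemmas with the freedom to rearrange $w$ and $u$. In
the first three cases below the contradiction is immediate. In the fourth,
the lemmas determine the shape of $u$, and we can write down a short path
from $x$ to $y$.

\begin{thm}\label{thm:main}
Let $r\ge6$. In the Cayley graph of
$BS(1,2)=\langle a,t\mid tat^{-1}=a^2\rangle$ with respect to
$\{a^{\pm1},t^{\pm1}\}$, any $x,y\in S(r)$ with $d(x,y)\le2$ are joined by a
path in $B(r)$ of length at most $2r-2$. Hence this Cayley graph satisfies
\mpac\ and \mac.
\end{thm}

\begin{proof}
Assume \eqref{eq:bad}, choose $w$ and $u$, and let $-D$ be the lowest height
on $L$.

\bcase{1: If $D=0$:}
The vertex $1$ is lowest, so $z$ has height $0$ by Lemma \ref{lem:bottom}.
Hence $h\le0$ and $k\le1$. By Lemma \ref{lem:top} the word $w$ stays at
height $0$. Then $w=a^{\pm r}$, which is not geodesic.

\medskip

In the remaining cases $D\ge1$. Then $1$ is not a lowest vertex, and by
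Lemma \ref{lem:bottom} neither is $z$. So of a lowest vertex and its
opposite, one lies on $w$ and the other on $u$. Thus both words have lowest
height $-D$. This remains true after applying Lemma \ref{lem:rearrange} to
them.

\bcase{2: If $D\ge1$ and $h\ge0$:}
By Lemma \ref{lem:rearrange}(1), both $x$ and $y$ have geodesics beginning
with $t^{-1}$. This contradicts Lemma \ref{lem:shortcut}(1).

\bcase{3: If $h<0<k$:}
Here $h=-1$, $k=1$ and $y=xt^2$, so $x=(\alpha,-1)$ and $y=(\alpha,1)$ for
some $\alpha$. Lemma \ref{lem:rearrange}(2) turns $u$ into a word for $x$ of
length at most $r$ that reaches height $1$. This word is a geodesic, and
taking it as $w$ contradicts Lemma \ref{lem:top}.

\bcase{4: If $h<0$ and $k\le0$:}
Take $w$ and $u$ in the form of Lemma \ref{lem:rearrange}(2), so that they
end in $t^{D+h}$ and $t^{D+k}$, respectively. The vertex $w(r-D-h)$ has
height $-D$, and by Lemma \ref{lem:bottom} so does its opposite
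$u(D+h+1)$. It takes at least $D$ letters to reach that height. Hence
$h=-1$ and $u$ begins with $t^{-D}$. If $k=-1$, the same argument shows that
$w$ begins with $t^{-D}$, contrary to Lemma \ref{lem:shortcut}(1). So $k=0$,
and the form chosen for $u$ reduces to
\[
u=t^{-D}a^jt^D.
\]
By \eqref{eq:short} we have $|j|\le1$, so $r=2D+|j|\ge6$ gives $D\ge3$. In
particular $w$ and $u$ both end in $t$, and so $xt^{-1}$ and $yt^{-1}$ lie
in $B(r-1)$.

Since $k=h+1$, the element $x^{-1}y$ is one of $t$, $a^{\pm1}t$ and
$ta^{\pm1}$. The first would put $x$ in $B(r-1)$, and the second would give
the path $x,yt^{-1},y$ in $B(r)$. Hence $y=xta^{\ep}$ with $\ep=\pm1$, and
the word
\[
t^{-1}a^{2\ep}\,t\,a^{\ep}\,t
\]
labels a path of length six from $x$ to $y$. After one step this path is at
$xt^{-1}$, and after five steps it is at $yt^{-1}$. After three steps it is
at
\[
yt^{-1}a^{-\ep}t^{-1}=\bigl(2^{-D}j-\tfrac{\ep}{2},\,-2\bigr)
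=t^{-1}a^{-\ep}\,t^{-(D-1)}a^{j}\,t^{D-2},
\]
and the last word has length $2D+|j|-1=r-1$. So each of the six edges has an
endpoint in $B(r-1)$, and the path lies in $B(r)$. As $6\le2r-2$, this
contradicts \eqref{eq:bad} and completes the proof.
\end{proof}

\end{document}
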